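\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{art}[prop]{}

\newcommand{\kcirc}{{K^\circ}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Acal}{{\mathscr A}}
\newcommand{\Ocal}{{\mathscr O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\mf}{\mathfrak}

\begin{document}
\title{Classification of toric schemes over a valuation ring \\ without normality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gubler and Soto classified the normal toric varieties over a valuation ring of rank one by fans. We classify all toric schemes over an arbitrary valuation ring. They need not be normal or of finite type, and they need not have an invariant affine open cover. The classifying objects, called branched fans, correspond bijectively to toric algebraic spaces, and a convexity condition singles out the schemes. Sumihiro's theorem is false in this generality, and we replace it by a canonical system of \'etale charts.
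\end{abstract}
\tableofcontents

\section{Introduction}

The classification of normal toric varieties over a field by fans rests on two facts. The affine ones come from cones, and by a theorem of Sumihiro \cite{Sum} the invariant affine open subsets form a cover. Mumford carried this over to discrete valuation rings in \cite[Chapter IV]{KKMS}.

Let $\kcirc$ be the valuation ring of a valued field $(K,v)$ with value group $\Gamma$, and let $\TT=\Spec(\kcirc[M])$ be a split torus with generic fibre $T$. Following Gubler and Soto \cite{GS}, a \emph{toric scheme} is an integral separated $\kcirc$-scheme with a $\TT$-action and an equivariant open immersion of $T$ into its generic fibre. It is a \emph{toric variety} if it is of finite type. The main theorem of \cite{GS} classifies the normal toric varieties by fans when $\Gamma\subset\R$. Coles and Friedenberg \cite{CF} extended it to normal toric schemes locally of finite type over the same rings. Foster and Ranganathan \cite{FR} constructed toric schemes from polyhedral data over valuation rings of finite rank.

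Normality is a serious restriction. Over a non-discrete valuation ring, one cannot even pass to the normalization within the class of varieties: Friedenberg \cite{Fri} found projective toric varieties whose normalization is not of finite type. Moreover, Sumihiro's theorem fails without normality, already for the nodal cubic over a field. For this reason, the descriptions of non-normal toric varieties over a field by Thompson \cite{Tho} and by Gonz\'alez P\'erez and Teissier \cite{GT} concern varieties which come with an invariant affine open cover. Gluing of orbits has been studied for proper seminormal varieties by Alexeev \cite{Ale}. Brion \cite{Bri}, Alper--Hall--Rydh \cite{AHR} and Alper--Hall--Halpern-Leistner--Rydh \cite{AHHR} proved \'etale local forms of Sumihiro's theorem, but the neighbourhoods they provide are not canonical. We know of no classification of all toric varieties, even over $\mathbb C$.

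In this paper, we classify all toric schemes over any valuation ring. It is natural to allow algebraic spaces in the above definition, and we then speak of \emph{toric spaces}. The nodal cubic indicates what the answer should look like. Its node has the \'etale neighbourhood $\Spec(K[x,y]/(xy))$, where $x$ and $y$ have degrees $1$ and $-1$. This neighbourhood has two branches, each containing a copy of $T$. So we replace graded subalgebras of $K[M]$ by graded subalgebras of a finite product of copies of $K[M]$.

We sketch the definitions, which are given in full in \S\ref{cones}. A \emph{cone} $\sigma$ is given by a saturated submonoid $S_\sigma$ of $M\times\Gamma$, and it defines a normal affine toric scheme $V_\sigma=\Spec(K[M]^\sigma)$. Faces and fans are defined as usual, but without finiteness conditions. A \emph{branched cone} on a finite set $I$ is a graded $\kcirc$-subalgebra
\[
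A=\bigoplus_{m\in M}A_m\chi^m\subset K^I[M]
\]
with connected spectrum and with the same total ring of fractions as $K^I[M]$. Its normalization is $\prod_{i\in I}K[M]^{\sigma_i}$ for cones $\sigma_i$, called its \emph{branches}. Its \emph{faces} are the connected factors of the algebras $A[1/f]$ with $f$ homogeneous. A \emph{branched fan} is a set of branched cones, closed under taking faces, whose branches are pairwise distinct and form a fan $\Sigma$. In particular, it partitions $\Sigma$ into finite \emph{classes}, one for each branched cone.

We now state the results and explain how the paper is organized. In \S\ref{actions} and \S\ref{cones}, we collect general facts on torus actions and develop the affine theory. A \emph{chart} of a toric space $X$ is a branched cone $A$ with pairwise distinct branches for which the embeddings of the copies of $T$ in $X$ extend to an \'etale morphism $\Spec(A)\to X$. In \S\ref{normalization} and \S\ref{charts}, we prove the following substitute for Sumihiro's theorem.

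\begin{theorem}\label{thm charts}
Let $X$ be a toric space over an arbitrary valuation ring and let $Y$ be its normalization.
\begin{itemize}
\item[(a)] $Y$ is a scheme. Its non-empty invariant affine open subsets cover $Y$, and they are the $V_\sigma$ for the cones $\sigma$ of a fan $\Sigma$.
\item[(b)] The charts of $X$ cover $X$ and form a branched fan $\Acal(X)$ with underlying fan $\Sigma$.
\item[(c)] $X$ has an invariant affine open cover if and only if every chart has exactly one branch.
\end{itemize}
\end{theorem}

The main point is (b). We show that if two orbits of $Y$ are identified in $X$, then their specializations can be matched in only one way. This yields a descent datum on a finite disjoint union of open subsets $V_\sigma$ of $Y$, and the descended object is a chart.

In \S\ref{classification}, we glue the members of a branched fan, and in \S\ref{schemes} we decide when the result is a scheme. We call a finite set $c$ of cones \emph{convex} if there are $u_\sigma\in M\times\Gamma$, $\sigma\in c$, such that for all $\sigma,\rho\in c$ the element $u_\sigma-u_\rho$ lies in $S_\rho$ and cuts out the face $\sigma\cap\rho$ of $\rho$. In classical terms, $c$ carries a strictly convex support function. Our main result is:

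\begin{theorem}\label{thm main}
Let $\kcirc$ be an arbitrary valuation ring. Then $X\mapsto\Acal(X)$ is a bijection from the set of isomorphism classes of toric spaces over $\kcirc$ onto the set of branched fans. Moreover:
\begin{itemize}
\item[(a)] $X$ is a scheme if and only if all classes of $\Acal(X)$ are convex.
\item[(b)] $X$ is of finite type if and only if the underlying fan consists of the faces of finitely many cones and all members of $\Acal(X)$ are finitely generated $\kcirc$-algebras.
\item[(c)] $X$ is normal if and only if all members of $\Acal(X)$ are of the form $K[M]^\sigma$.
\end{itemize}
\end{theorem}

Thus the hypotheses of normality, finite type and rank one are all removed from \cite[Theorem 3]{GS}. We translate the result into the language of that paper in Corollary \ref{rank one}.

A branched fan contains linear data, namely the submodules $A_m\subset K^I$. This cannot be avoided: Example \ref{moduli} shows that every subspace of $K^r$, for any $r$, occurs as an invariant of a complete toric surface. Over a field, we also determine which discrete data occur. For a face $\tau$ of a cone $\sigma\subset N_\R$, we put $\sigma/\tau:=\sigma+\operatorname{span}(\tau)$. The following is proved in \S\ref{field}.

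\begin{theorem}\label{thm field}
Let $K$ be a field with the trivial valuation, let $\Sigma$ be a finite rational polyhedral fan in $N_\R$, and let $\sim$ be an equivalence relation on $\Sigma$. There is a toric space of finite type over $K$ with underlying fan $\Sigma$ whose classes are those of $\sim$ if and only if the following holds:
\begin{itemize}
\item[$(*)$] If $\tau\sim\tau'$ and $\tau$ is a face of $\sigma\in\Sigma$, then $\tau'$ is a face of some $\sigma'\in\Sigma$ with $\sigma'\sim\sigma$ and $\sigma'/\tau'=\sigma/\tau$.
\end{itemize}
\end{theorem}

Geometrically, $\sigma\sim\rho$ means that the corresponding orbits of the normalization are identified. The theorem gives complete toric spaces of dimension three which are not schemes, so the condition in Theorem \ref{thm main}(a) is not automatic.

\begin{center}
{\it Notation}
\end{center}

The value group $\Gamma$ is any totally ordered abelian group, possibly zero, and $\Gamma_+$ is the monoid of its non-negative elements. The lattice $M$ has finite rank and dual $N$. We put $\Lambda:=M\times\Gamma$. A \emph{monomial} is an element $a\chi^m$ with $a\in K^\times$, and its \emph{value} is $(m,v(a))\in\Lambda$. The fraction field of $K[M]$ is $K(M)$. Gradings are by $M$, and invariance refers to $\TT$. We write $\kappa(z)$ for the residue field of a point and $z\leadsto z'$ if $z$ specializes to $z'$. Points of affine schemes are identified with prime ideals. Products without a subscript are over $\kcirc$.

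\section{Torus actions on algebraic spaces}\label{actions}

In this section, we introduce toric spaces and invariant points, which will play the role of orbits. Then we state the results on algebraic spaces which we take from the literature.

\begin{definition}
A \emph{toric space} is an integral separated algebraic space $X$ over $\kcirc$ with a $\TT$-action and a $T$-equivariant open immersion $T\to X_K$. Isomorphisms are required to be equivariant and to be the identity on $T$.
\end{definition}

Such an $X$ is torsion free and hence flat over $\kcirc$. So for $\Gamma\subset\R$, the toric spaces which are schemes are exactly the toric schemes of \cite[Definition 3.1]{GS}. Relative normalization commutes with smooth base change. Therefore the action lifts to the normalization of $X$ in $\Spec(L[M])$ for any finite field extension $L/K$. In particular, the normalization of $X$ is a toric space.

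\begin{art}\label{invariant points}
Let $Z$ be a separated algebraic space over $\kcirc$ with a $\TT$-action. For $z\in Z$, let $z^*$ be the image of the generic point of $\TT\times\Spec(\kappa(z))$ under the action. Then $z^*\leadsto z$, and an invariant open subset contains $z$ if and only if it contains $z^*$. We call $z$ \emph{invariant} if $z^*=z$. The set $Z^*$ of invariant points is given the subspace topology.

An equivariant morphism $f:Z'\to Z$ satisfies $f(z^*)=f(z)^*$. If $f$ is integral, then there are no proper specializations in its fibres, and hence $f^{-1}(Z^*)=(Z')^*$.
\end{art}

\begin{art}\label{graded rings}
Let $Z=\Spec(B)$ for a graded $\kcirc$-algebra $B$. Then $z^*$ is the ideal generated by the homogeneous elements of $z$, and $Z^*$ is the set of homogeneous prime ideals. The sets $D(f)\cap Z^*$ with $f$ homogeneous form a basis of its topology. Idempotents of $B$ have degree $0$, so subsets which are open and closed are invariant.

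We call $B$ \emph{graded local} if it has a unique maximal homogeneous ideal $w$. Then $w$ is prime, every invariant point specializes to $w$, and the homogeneous elements outside $w$ are units. The only invariant open neighbourhood of $w$ is $Z$. We call $w$ the \emph{closed invariant point}. The \emph{homogeneous localization} of $B$ at $z\in Z^*$ is obtained by inverting the homogeneous elements outside $z$. It is graded local.
\end{art}

\begin{art}\label{tools}
We will use the following results.
\begin{itemize}
\item[(a)] If an affine scheme admits an integral surjective morphism to an algebraic space $Z$, then $Z$ is affine (Chevalley's theorem, \cite[Theorem 8.1]{Ryd}).
\item[(b)] Let $Z=\varprojlim Z_\alpha$ be a cofiltered limit of quasi-compact quasi-separated algebraic spaces with affine transition maps. If $Z$ is affine (resp.\ a scheme with an ample invertible sheaf), then so is $Z_\alpha$ for all large $\alpha$ \cite[Tags 07SQ, 07SR, 09MT]{Stacks}.
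\item[(c)] If $Z'\to Z$ is integral and surjective, then pull-back is an equivalence from algebraic spaces \'etale over $Z$ to algebraic spaces \'etale over $Z'$ with a descent datum. For schemes $Z$, this is \cite[Expos\'e VIII, Th\'eor\`eme 9.4]{SGA4}, and the statement is \'etale local on $Z$.
\item[(d)] Let $Z'\to Z$ be a finite surjective morphism of separated excellent algebraic spaces. If every finite subset of $Z'$ lies in an affine open subscheme, then the same holds for $Z$. In particular, $Z$ is a scheme \cite[Corollary 48]{Kol}.
\item[(e)] A quasi-compact algebraic stack with affine diagonal and with stabilizers of multiplicative type receives an affine \'etale surjective morphism from a cohomologically affine stack. This is a special case of \cite[Theorem 1.9]{AHHR}.
\end{itemize}
We also recall that a separated \'etale birational morphism of integral algebraic spaces is an open immersion.
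\end{art}

\begin{prop}\label{etale cover}
Let $Z$ be a separated algebraic space over $\kcirc$ with a $\TT$-action. Then every point of $Z$ lies in the image of an equivariant \'etale morphism $W\to Z$ with $W$ affine.
\end{prop}

\begin{proof}
If $U\subset Z$ is quasi-compact and open, then so is the image of $\TT\times U$. Hence we may assume that $Z$ is quasi-compact. We apply \ref{tools}(e) to get $\mathscr W\to[Z/\TT]$. Then $W:=\mathscr W\times_{[Z/\TT]}Z$ is affine over $Z$ and over $\mathscr W$. So $W$ is a quasi-compact separated algebraic space on which taking global sections of quasi-coherent sheaves is exact. By Serre's criterion, it is affine.
\end{proof}

\section{Cones and branched cones}\label{cones}

This section contains the affine theory. We describe cones through their dual monoids, as this works for every value group and needs no finiteness assumption. The comparison with polyhedral cones is made in \ref{dictionary}.

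\begin{art}
A \emph{cone} $\sigma$ is given by a saturated submonoid $S_\sigma\subset\Lambda$ which contains $\{0\}\times\Gamma_+$ and generates $\Lambda$ as a group. Let $K[M]^\sigma$ be the $\kcirc$-algebra spanned by the monomials with value in $S_\sigma$, and let $V_\sigma$ be its spectrum. The \emph{face} of $\sigma$ \emph{cut out by} $u\in S_\sigma$ is the cone with monoid $S_\sigma+\Z u$. Its algebra is obtained by inverting a monomial of value $u$. The cone $\sigma\cap\rho$ is given by the saturation of $S_\sigma+S_\rho$.

A \emph{fan} is a non-empty, possibly infinite set $\Sigma$ of cones which is closed under taking faces, and in which $\sigma\cap\rho$ is a face of $\sigma$ and of $\rho$ for all $\sigma,\rho\in\Sigma$.
\end{art}

\begin{lemma}\label{monomial}
Let $A\subset K[M]$ be a graded $\kcirc$-subalgebra.
\begin{itemize}
\item[(a)] $A$ is graded local, and it is determined by the monoid $S(A)$ of values of its monomials.
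\item[(b)] The integral closure $\overline A$ of $A$ in $K[M]$ is spanned by the monomials with a positive power in $A$. The map $\Spec(\overline A)\to\Spec(A)$ is bijective on invariant points.
\item[(c)] The normal affine toric schemes are exactly the $V_\sigma$. The non-empty invariant affine open subsets of $V_\sigma$ are the $V_\tau$ for the faces $\tau$ of $\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Of two monomials of the same degree, one is a $\kcirc$-multiple of the other. Hence the non-invertible monomials of $A$ span a proper ideal, and (a) follows.

The ring $\overline A$ is graded since $M$ is torsion free. A monomial $f\in\overline A$ of degree $m$ satisfies an equation $f^d+a_1f^{d-1}+\dots+a_d=0$ with $a_j\in A$ homogeneous of degree $jm$. The elements $a_j/f^j\in K$ have sum $-1$, so one of them has valuation $\leq0$. Then $f^j\in\kcirc a_j\subset A$. Consequently, a homogeneous prime of $\overline A$ is determined by its intersection with $A$. With \ref{invariant points}, this gives (b).

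The monoid $S_\sigma$ contains finitely many elements whose images generate $M$. So $T$ is a principal open subset of $(V_\sigma)_K$, and the first claim in (c) follows from (a) and (b). In particular, a non-empty invariant affine open $U\subset V_\sigma$ has a graded local ring of functions. Its closed invariant point has a neighbourhood $D(f)\subset U$ for a monomial $f\in K[M]^\sigma$, and \ref{graded rings} gives $U=D(f)$.
\end{proof}

We denote the closed invariant point of $V_\sigma$ by $y_\sigma$.

\begin{definition}\label{branched}
Let $I$ be a finite non-empty set and let $(e_i)_{i\in I}$ be the standard basis of the ring $K^I$. A \emph{branched cone} on $I$ is a graded $\kcirc$-subalgebra $A=\bigoplus_mA_m\chi^m$ of $K^I[M]$ such that:
\begin{itemize}
\item[(B1)] for every $i\in I$, the set $\{m\mid A_m\cap Ke_i\neq0\}$ is non-empty and generates the group $M$;
\item[(B2)] $A_0$ has no idempotents other than $0$ and $1$.
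\end{itemize}
We identify branched cones which differ by a relabelling of $I$. For any $A$ satisfying (B1), the \emph{branch} of $A$ at $i$ is the cone $\sigma_i$ given by the saturation of $S(\pr_i(A))$.

An algebra satisfying (B1) is uniquely a product of branched cones on the blocks of a partition of $I$. We call these its \emph{factors}. If $f\in A$ is homogeneous and non-zero, with support $J\subset I$, then $A[1/f]\subset K^J[M]$ satisfies (B1). The factors of these localizations are the \emph{faces} of $A$.
\end{definition}

\begin{lemma}\label{branched basics}
Let $A\subset K^I[M]$ satisfy {\rm(B1)} and let $W=\Spec(A)$.
\begin{itemize}
\item[(a)] $W$ is reduced, $\coprod_IT$ is open in $W_K$ and dense in $W$, and the normalization of $W$ is $\coprod_{i\in I}V_{\sigma_i}$.
\item[(b)] If $A$ is a branched cone, then it is graded local. The points of the normalization over its closed invariant point $w_A$ are the $y_{\sigma_i}\in V_{\sigma_i}$, $i\in I$.
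\item[(c)] Let $A$ be a branched cone, $i\in I$, and $\tau$ a face of $\sigma_i$. Then $A$ has a unique face whose index set contains $i$ and whose branch at $i$ is $\tau$. It is the homogeneous localization of $A$ at the image of $y_\tau\in V_{\sigma_i}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f$ be a product of homogeneous elements with support $\{i\}$ whose degrees generate $M$. Then $A_K[1/f]=K[M]$. So the irreducible components of $W$ are the $\Spec(\pr_i(A))$, they are distinct, and (a) follows from Lemma \ref{monomial}(b).

Each component has a unique closed invariant point. If two components meet, then their intersection is closed and contains an invariant point. So it contains both closed invariant points, and these agree. If $W$ is connected, then all of them agree. This gives (b), again by Lemma \ref{monomial}(b).

Let $u$ cut out $\tau$. A positive multiple of $u$ is the value of $\pr_i(f)$ for a homogeneous $f\in A$, and the factor of $A[1/f]$ containing the index $i$ has branch $\tau$ there. For any face $E$ as in (c), $\Spec(E)$ is an invariant open subset of $W$, and $w_E$ is the image of $y_\tau$. As $E$ is graded local, it is the homogeneous localization at this point.
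\end{proof}

\begin{definition}
A \emph{branched fan} is a set $\Acal$ of branched cones such that:
\begin{itemize}
\item[(F1)] every face of a member of $\Acal$ belongs to $\Acal$;
\item[(F2)] sending a pair $(A,i)$, with $A\in\Acal$ and $i$ an index of $A$, to the branch of $A$ at $i$ is a bijection onto a fan $\Sigma$.
\end{itemize}
We call $\Sigma$ the \emph{underlying fan}. The set $c\subset\Sigma$ of branches of a member is called a \emph{class}. By (F2), we may use $c$ as the index set of this member, which we then denote by $A^c\subset K^c[M]$.
\end{definition}

\begin{example}
Let $v$ have rank one, let $M=\Z$ and $t=\chi^1$, and let $\mf a$ be a non-zero proper ideal of $\kcirc$. Let $A\subset\kcirc[t]\times\kcirc[t^{-1}]$ consist of the pairs whose constant terms agree modulo $\mf a$. This is a branched cone with two branches. Together with its other faces $\kcirc[t^{\pm1}]$, $K[t]$, $K[t^{-1}]$ and $K[t^{\pm1}]$, it forms a branched fan. The corresponding toric scheme is $\mathbb P^1_{\kcirc}$ with the sections $0$ and $\infty$ identified modulo $\mf a$. It has no invariant affine open cover, although its generic fibre is smooth. It is of finite type exactly when $\mf a$ is principal.
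\end{example}

\section{The fan of the normalization}\label{normalization}

In this section, $Y$ is a normal toric space, and we prove Theorem \ref{thm charts}(a). We cannot appeal to \cite[Theorem 2]{GS}, even in rank one, because $Y$ need not be of finite type and is not yet known to be a scheme. For related results on normal toric stacks over a field, see \cite{GeS}. The idea is to adjoin to $\Ocal_Y$ all monomials which are regular at a given point, and to show by Galois theory that the resulting space is affine.

\begin{prop}\label{normal Sumihiro}
Every point $y\in Y$ has an invariant affine open neighbourhood.
\end{prop}

\begin{proof}
We may assume that $y$ is invariant. By Proposition \ref{etale cover}, it lies in the image of an equivariant \'etale morphism $W\to Y$ with $W$ affine. By equivariance, $W\times_YT=\Spec(L[M])$, where $\Spec(L)$ is the fibre over the unit of $T$. Here $L$ is a finite \'etale $K$-algebra. So the normal scheme $W$ has finitely many irreducible components. Passing to one of them, we may assume that $L$ is a field. We replace $Y$ by the image of $W$, which makes $Y$ quasi-compact.

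Let $L'/K$ be a Galois closure of $L/K$, with group $G$, and let $Y'$ be the normalization of $Y$ in $\Spec(L'[M])$. Then $W\times_YY'$ is the normalization of $W$ in $\Spec((L\otimes_KL')[M])$. Its components are affine, and they are \'etale and birational over $Y'$. Hence they form an invariant affine open cover of $Y'$. We choose $y'\in Y'$ over $y$ and let $B\subset L'[M]$ be the homogeneous localization at $y'$ of the ring of such an affine neighbourhood. It is normal and graded local.

Let $A\subset K[M]$ be spanned by the monomials which are regular on an open neighbourhood of $y$. We claim that
\begin{equation}\label{trace}
A=B\cap K[M].
\end{equation}
A homogeneous element lies in $B$ if and only if it is regular at $y'$, because its ideal of denominators is homogeneous. This gives one inclusion. Conversely, let $f\in K[M]$ be a monomial regular at $y'$. Since $Y$ is normal, $G$ acts transitively on the fibres of $Y'\to Y$, and so $f$ is regular along the fibre over $y$. As $Y'\to Y$ is closed, $f$ is regular on the preimage of an open neighbourhood of $y$. There it is integral over $\Ocal_Y$, and hence $f\in A$.

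Let $A'\subset B$ be the integral closure of $A$ in $L'[M]$. The local ring $B_0$ contains the integral closure of $\kcirc$ in $L'$, which is a Pr\"ufer domain. So $B_0$ is a valuation ring of $L'$, and it extends the valuation ring $A_0$ by \eqref{trace}. Thus $B_0=(A'_0)_{\mf q}$ for a maximal ideal $\mf q$ of $A'_0$. The value group of $B_0$ is torsion over that of $A_0$. Hence every homogeneous element of $B$ has a power which is a unit of $B_0$ times an element of $B\cap K[M]=A$. Since $A'_{\mf q}$ is integrally closed in $L'[M]$, we get $B=A'_{\mf q}$. The maximal ideals of $A'_0$ are the conjugates of $\mf q$, and therefore
\begin{equation}\label{fpqc}
A'\longrightarrow\prod_{g\in G}g(B)\quad\text{is faithfully flat.}
\end{equation}

For a set $F$ of monomials of $A$, let $Y_F$ be the relative spectrum of the quasi-coherent $\Ocal_Y$-algebra generated by $F$ in the rational functions. We write $Y_A$ if $F$ consists of all monomials of $A$, and we define $Y'_{A'}$ in the same way. Then $Y'_{A'}$ is the closure of $\Spec(L'[M])$ in $Y'\times\Spec(A')$. For every $g\in G$, there is a birational morphism $\Spec(g(B))\to Y'$. It gives a section of the base change of $Y'_{A'}\to\Spec(A')$ to $g(B)$. This section is a closed immersion into an integral scheme and contains the generic point, so it is an isomorphism. By \eqref{fpqc}, we have $Y'_{A'}=\Spec(A')$.

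The morphism $Y'_{A'}\to Y_A$ is integral and surjective, so $Y_A$ is affine by \ref{tools}(a). By \ref{tools}(b), $Y_F$ is affine for some finite $F$. The largest open subset of $Y$ over which the equivariant morphism $Y_F\to Y$ is an isomorphism is invariant, and it contains $y$ by the definition of $A$. It is thus an invariant open subset of the affine scheme $Y_F$. Hence it contains a neighbourhood $D(f)$ of $y$ with $f\in\Ocal(Y_F)$ homogeneous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm charts}(a)]
By Proposition \ref{normal Sumihiro} and Lemma \ref{monomial}(c), the non-empty invariant affine open subsets cover $Y$ and have the form $V_\sigma$, and the set $\Sigma$ of these cones is closed under taking faces. As $Y$ is separated, $V_\sigma\cap V_\rho$ is affine with ring generated by $K[M]^\sigma$ and $K[M]^\rho$. So it equals $V_{\sigma\cap\rho}$, and $\sigma\cap\rho$ is a face of both cones by Lemma \ref{monomial}(c). This also shows that different open subsets have different cones.
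\end{proof}

\section{Construction of the charts}\label{charts}

Let $X$ be a toric space with normalization $\pi:Y\to X$, and let $\Sigma$ be the fan of $Y$. We put $Z:=Y\times_XY$. This is a scheme with a $\TT$-action, and the projections $p_1,p_2:Z\to Y$ are integral. For $\sigma,\rho\in\Sigma$, we write $\sigma\sim\rho$ if $\pi(y_\sigma)=\pi(y_\rho)$.

We will construct a chart for each equivalence class $c$ by descending $\coprod_{\sigma\in c}V_\sigma$ along $\pi$. The essential step is Proposition \ref{matching}. It gives the decomposition of $Z$ in Lemma \ref{decomposition}, which is the required descent datum.

\begin{lemma}\label{fibres}
Let $c$ be an equivalence class and let $x_c\in X$ be the common image of the $y_\sigma$, $\sigma\in c$. Then $c$ is finite and $\pi^{-1}(x_c)=\{y_\sigma\mid\sigma\in c\}$. For $\sigma\in c$, the only point of this fibre in $V_\sigma$ is $y_\sigma$.
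\end{lemma}

\begin{proof}
The sets $V_\sigma^*$ form a basis of the topology of $Y^*$. So the points $y_\sigma$ are exactly the locally closed points of $Y^*$. Let $y\in Y^*$ and $x=\pi(y)$. By \ref{invariant points}, $\pi$ induces a closed surjection from the closure of $y$ in $Y^*$ onto the closure of $x$ in $X^*$, and its fibre over $x$ is $\{y\}$. Hence $y$ is locally closed in $Y^*$ if and only if $x$ is locally closed in $X^*$. This gives the description of $\pi^{-1}(x_c)$. All invariant points of $V_\sigma$ specialize to $y_\sigma$, which proves the last claim. So the fibre is discrete, and being quasi-compact it is finite.
\end{proof}

\begin{art}
For an invariant point $x$ of $X$ or $Y$, the action induces a field embedding $\delta:\kappa(x)\to\kappa(x)(M)$. Let $H(x)$ be the group of those $f\in\kappa(x)^\times$ with $\delta(f)=f\chi^m$ for some $m\in M$, the \emph{degree} of $f$. If $y\in Y^*$ lies over $x\in X$, then $H(x)=H(y)\cap\kappa(x)$. For $y\in V_\sigma^*$, we put
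\[
P(y,\sigma):=K[M]^\sigma/y\subset\kappa(y).
\]
This is a graded local domain with fraction field $\kappa(y)$.
\end{art}

\begin{lemma}\label{orbit closure}
Let $y\in V_\sigma^*$ and $x=\pi(y)$. Then $P:=P(y,\sigma)$ is normal, $H(y)$ consists of the quotients of non-zero homogeneous elements of $P$, and $H(y)/H(x)$ is a torsion group.
\end{lemma}

\begin{proof}
Let $\mf p=y\cap\kcirc$ and let $k$ be the fraction field of the valuation ring $\kcirc/\mf p$. Two monomials of the same degree in $K[M]^\sigma\setminus y$ differ by a unit of $K^\circ_{\mf p}$. So inverting the non-zero homogeneous elements of $P$ gives a Laurent polynomial ring $k[M']$ for a sublattice $M'\subset M$. Its group of homogeneous units is $H(y)$.

Let $f,g$ be monomials of $K[M]^\sigma\setminus y$, and assume that the residue of $(f/g)^d$ lies in $P$ for some $d\geq1$. It is then the residue of a monomial $h\in K[M]^\sigma$, and
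\[
f^d/(g^dh)\in1+\mf pK^\circ_{\mf p}\subset\kcirc.
\]
Hence $(f/g)^d$, and so $f/g$, lies in $K[M]^\sigma$. By Lemma \ref{monomial}(b) over $\kcirc/\mf p$, the ring $P$ is normal.

Let $f\in H(y)$ have degree $m$ and minimal polynomial $t^d+a_1t^{d-1}+\dots+a_d$ over $\kappa(x)$. This is also its minimal polynomial over $\kappa(x)(M)$. Applying $\delta$ and comparing coefficients gives $\delta(a_j)=a_j\chi^{jm}$. So $f^d/a_d\in H(y)$ has degree $0$ and lies in $k\subset\kappa(x)$. Thus $f^d\in H(x)$.
\end{proof}

\begin{prop}\label{matching}
Let $y,y'\in Y^*$ have the same image $x$ in $X$, and let $\sigma,\rho\in\Sigma$. Assume that some point $z\in Z$ over $(y,y')$ specializes to a point over $(y_\sigma,y_\rho)$. Then
\begin{equation}\label{same monoid}
P(y,\sigma)\cap H(x)=P(y',\rho)\cap H(x).
\end{equation}
Moreover, $\rho$ is determined by $y$, $y'$ and $\sigma$, independently of $z$.
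\end{prop}

\begin{proof}
We use the following standard fact. If $P$ is a normal domain, $D\supset P$ is a domain integral over $P$, and $\mf q\subset D$ is a prime over $\mf p\subset P$, then $D_{\mf q}\cap\operatorname{Frac}(P)=P_{\mf p}$. Indeed, we may assume that $(P,\mf p)$ is local and that $D$ is its integral closure in an algebraic closure of $\operatorname{Frac}(P)$. The maximal ideals of $D$ are then conjugate. So an element of the intersection lies in all localizations of $D$ at maximal ideals, hence in $D$, and hence in $P$.

Let $Z'$ be the reduced closure of $z$, and let $O\subset\kappa(z)$ be its local ring at the given specialization. The open subset $Z'\cap p_1^{-1}(V_\sigma)$ is the spectrum of an integral extension of $P(y,\sigma)$. By Lemma \ref{orbit closure} and the above fact, $O\cap\kappa(y)$ is the localization of $P(y,\sigma)$ at its maximal homogeneous ideal. Since $P(y,\sigma)$ is graded local, we get $O\cap H(y)=P(y,\sigma)\cap H(y)$. In the same way, $O\cap H(y')=P(y',\rho)\cap H(y')$. The two embeddings of $\kappa(x)$ in $\kappa(z)$ agree, so both sides of \eqref{same monoid} equal $O\cap H(x)$.

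By Lemma \ref{orbit closure}, $P(y',\rho)$ is spanned by the elements of $H(y')$ with a positive power in the monoid \eqref{same monoid}. So $y,y',\sigma$ determine the local ring at $y_\rho$ of the closure of $y'$, as a subring of $\kappa(y')$. This closure is a separated integral scheme, and hence its points are determined by their local rings. Finally, $V_\rho$ is the smallest invariant open neighbourhood of $y_\rho$.
\end{proof}

For a class $c$ and $\sigma,\rho\in c$, we define
\[
Z_{\sigma\rho}:=\{z\in Z\mid z^*\text{ specializes to a point over }(y_\sigma,y_\rho)\}.
\]

\begin{lemma}\label{decomposition}
The sets $Z_{\sigma\rho}$ are invariant and open, and
\[
p_1^{-1}(V_\sigma)=\coprod_{\rho\in c}Z_{\sigma\rho},\qquad p_2^{-1}(V_\rho)=\coprod_{\sigma\in c}Z_{\sigma\rho}.
\]
If $t\in Y\times_XY\times_XY$ satisfies $p_{12}(t)\in Z_{\sigma\rho}$ and $p_{23}(t)\in Z_{\rho\tau}$, then $p_{13}(t)\in Z_{\sigma\tau}$.
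\end{lemma}

\begin{proof}
A point $z$ lies in the affine scheme $Z_\sigma:=p_1^{-1}(V_\sigma)$ if and only if $p_1(z^*)\leadsto y_\sigma$. As $p_1$ is closed, this means that $z^*$ specializes to a point over $y_\sigma$. By Lemma \ref{fibres}, $Z_\sigma$ is therefore the union of the $Z_{\sigma\rho}$. The union is disjoint by Proposition \ref{matching}.

The set $p_1^{-1}(y_\sigma)\cap p_2^{-1}(V_\rho)$ of points over $(y_\sigma,y_\rho)$ is quasi-compact. So the set $G_\rho\subset Z_\sigma$ of their generizations is an intersection of quasi-compact open subsets. Hence its closure in $Z_\sigma$ consists of the specializations of its points. If $z\in Z_{\sigma\rho}$, then $z^*\in G_\rho$ and $z$ lies in this closure. Conversely, let $z_1\in G_\rho$ specialize to $z\in Z_{\sigma\rho'}$. Then $z_1^*\leadsto z^*$, so $z_1\in Z_{\sigma\rho}\cap Z_{\sigma\rho'}$ and $\rho=\rho'$. Thus $Z_{\sigma\rho}$ is closed in $Z_\sigma$. Since $c$ is finite, it is also open, and hence invariant. The second decomposition follows by symmetry.

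For $t$ as in the statement, the argument of the first paragraph shows that $t^*$ specializes to a point over $(y_\sigma,y_{\rho'},y_{\tau'})$ with $\rho',\tau'\in c$. Then $p_{12}(t)\in Z_{\sigma\rho'}$, so $\rho'=\rho$. Next, $p_{23}(t)\in Z_{\rho\tau'}$, so $\tau'=\tau$. This proves the last claim.
\end{proof}

\begin{prop}\label{existence of charts}
For each class $c$, there is a unique chart $A^c$ of $X$ whose set of branches is $c$. There are no other charts.
\end{prop}

\begin{proof}
Let $V:=\coprod_{\sigma\in c}V_\sigma$, which is \'etale over $Y$. By Lemma \ref{decomposition}, both $p_1^*V$ and $p_2^*V$ equal $\coprod_{\sigma,\rho\in c}Z_{\sigma\rho}$, and this identification satisfies the cocycle condition. By \ref{tools}(c), there is an \'etale morphism $W\to X$ with
\begin{equation}\label{descended}
W\times_XY=V,\qquad V_\sigma\times_WV_\rho=Z_{\sigma\rho}.
\end{equation}
The sets $Z_{\sigma\rho}$ are invariant, so the $\TT$-action on $V$ descends to $W$, by \ref{tools}(c) for $\TT\times Y\to\TT\times X$. By \ref{tools}(a), $W=\Spec(A)$ is affine. It is reduced and has normalization $V$, so $A$ is a graded subalgebra of $K^c[M]$ with integral closure $\prod_{\sigma\in c}K[M]^\sigma$.

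Since $\pi$ is an isomorphism over $T$, the scheme $W\times_XT=\coprod_cT$ is open in $W_K$. The copy of $T$ with index $\sigma$ is a minimal non-empty invariant open subset of $W_K$. So it equals $D(f)$ for a homogeneous $f\in A$. Then $f$ has support $\{\sigma\}$ and $A_K[1/f]=K[M]$, which gives (B1). All $Z_{\sigma\rho}$ are non-empty, so $W$ is connected by \eqref{descended}. Thus $A^c:=A$ is a chart.

Now let $A'$ be any chart, with branches $\sigma_i$, and let $W'=\Spec(A')$. The morphism $W'\to X$ is unique and equivariant, because $W'$ is reduced, the copies of $T$ are dense and $X$ is separated. The normalization of $W'$ is $W'\times_XY=\coprod_iV_{\sigma_i}$. Each $V_{\sigma_i}\to Y$ is \'etale and birational, so $\sigma_i\in\Sigma$. Let $x\in X$ be the image of $w_{A'}$. The points of $W'\times_XY$ over $w_{A'}$ map onto $\pi^{-1}(x)$. By Lemma \ref{branched basics}(b), the $\sigma_i$ therefore form a class $c$. As they are distinct, we have $W'\times_XY=V$.

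The resulting descent datum on $V$ is given by the decompositions of the sets $p_1^{-1}(V_\sigma)$ into the open and closed subsets $Z'_{\sigma\rho}:=V_\sigma\times_{W'}V_\rho\subset p_2^{-1}(V_\rho)$. By the last claim of Lemma \ref{fibres}, a point over $(y_\sigma,y_\rho)$ can lie only in the piece $Z'_{\sigma\rho}$. Hence $Z_{\sigma\rho}\subset Z'_{\sigma\rho}$ for all $\rho$, and equality follows. By \ref{tools}(c), we have $A'=A^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm charts}(b) and (c)]
By Proposition \ref{existence of charts}, the charts satisfy (F2) with underlying fan $\Sigma$. They cover $X$ because the $V_\sigma$ cover $Y$.

Let $E$ be a face of $A^c$. Then $\Spec(E)\to X$ is \'etale, and for (F1) we must show that the branches of $E$ are distinct. Suppose that $E$ has the same branch $\tau$ at the indices $\sigma,\rho\in c$. The points $y_\tau\in V_\sigma$ and $y_\tau\in V_\rho$ both map to $w_E$. By \eqref{descended}, $Z_{\sigma\rho}$ contains a point over $(y_\tau,y_\tau)$. This point is invariant, so it specializes to a point over $(y_\sigma,y_\rho)$. On the other hand, the diagonal image of $y_\tau$ specializes to a point over $(y_\sigma,y_\sigma)$. Proposition \ref{matching} gives $\rho=\sigma$. This proves (b).

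A chart with one branch is \'etale and birational over $X$, so it is an invariant affine open subset. Conversely, if such subsets cover $X$, then $\pi$ is injective on $Y^*$ by Lemma \ref{monomial}(b). So every class has one element. This proves (c).
\end{proof}

\section{Proof of the classification}\label{classification}

In this section, we reconstruct a toric space from a branched fan $\Acal$ with underlying fan $\Sigma$. No gluing data have to be chosen, since separatedness dictates the fibre products of the charts.

For classes $c$ and $d$, we embed $A^c$ and $A^d$ in $K^{c\times d}[M]$ using the two projections of $c\times d$. Let $C^{c,d}$ be the subalgebra they generate. It satisfies (B1), and its branch at $(\sigma,\rho)$ is $\sigma\cap\rho$. Its spectrum is the reduced closure of the diagonally embedded $\coprod_{c\times d}T$ in $\Spec(A^c)\times\Spec(A^d)$.

\begin{lemma}\label{product}
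Let $C$ be a factor of $C^{c,d}$. Then the morphisms from $\Spec(C)$ to $\Spec(A^c)$ and to $\Spec(A^d)$ are open immersions.
\end{lemma}

\begin{proof}
Let $J\subset c\times d$ be the index set of $C$, and let $p\in\Spec(A^c)$ and $q\in\Spec(A^d)$ be the images of $w_C$. By Lemma \ref{branched basics}(b), for every $(\sigma,\rho)\in J$ the point $y_{\sigma\cap\rho}\in V_\sigma$ maps to $p$, and the point $y_{\sigma\cap\rho}\in V_\rho$ maps to $q$.

We fix $(\sigma_0,\rho_0)\in J$ and let $e$ be the class of $\sigma_0\cap\rho_0$. By Lemma \ref{branched basics}(c), the homogeneous localization of $A^c$ at $p$ is a face with $\sigma_0\cap\rho_0$ among its branches. By (F1) and (F2), it is $A^e$. Let $\alpha:e\to c$ be the corresponding injection of index sets. Likewise, $A^e$ is the homogeneous localization of $A^d$ at $q$, with an injection $\beta:e\to d$.

The points over $p$ in the normalization of $\Spec(A^c)$ are the $y_\tau\in V_{\alpha(\tau)}$ with $\tau\in e$. So for $(\sigma,\rho)\in J$, the cone $\tau=\sigma\cap\rho$ lies in $e$ and $\sigma=\alpha(\tau)$. Similarly, $\rho=\beta(\tau)$. Hence $J\subset(\alpha,\beta)(e)$.

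Restriction along $(\alpha,\beta):e\to c\times d$ maps $C^{c,d}$ into $A^e$. The image of the connected scheme $\Spec(A^e)$ in $\Spec(C^{c,d})$ meets $\Spec(C)$ and so lies in it. Therefore $J=(\alpha,\beta)(e)$, and after identifying $J$ with $e$ we have $C\subset A^e$. Since $C$ is graded local and $w_C$ lies over $p$, the homogeneous elements of $A^c\setminus p$ become units in $C$. Thus $C=A^e$, which is a face of both $A^c$ and $A^d$.
\end{proof}

\begin{prop}\label{gluing}
There is a toric space $X_\Acal$ with $\Acal(X_\Acal)=\Acal$.
\end{prop}

\begin{proof}
We put
\[
W:=\coprod_c\Spec(A^c),\qquad R:=\coprod_{c,d}\Spec(C^{c,d})\subset W\times W,\qquad W_0:=\coprod_{\sigma\in\Sigma}T\subset W_K.
\]
Then $R$ is the reduced closure of the equivalence relation $R_0:=W_0\times_TW_0$ on $W_0$. So it is reflexive, symmetric and stable under the diagonal action of $\TT$. Both projections $R\to W$ are \'etale by Lemma \ref{product}. Hence $R\times_WR$ is reduced and its generic points lie in $R_0\times_{W_0}R_0$. It follows that $R$ is transitive.

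The quotient $X_\Acal:=W/R$ is a reduced algebraic space with a $\TT$-action. It is separated because $R$ is closed in $W\times W$. It contains $W_0/R_0=T$ as a dense subspace which is open in the generic fibre. So it is a toric space, and the members of $\Acal$ are charts of it.

The $V_\sigma$ with $\sigma\in\Sigma$ cover the normalization of $X_\Acal$. Any non-empty invariant affine open subset $V_\tau$ of the normalization lies in each $V_\sigma$ containing $y_\tau$. So $\tau\in\Sigma$ by Lemma \ref{monomial}(c). Thus every chart shares a branch with a member of $\Acal$, and Proposition \ref{existence of charts} shows that it equals this member.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}, except for (a)]
Let $X$ be a toric space. For two charts, $\Spec(A^c)\times_X\Spec(A^d)$ is closed in the product over $\kcirc$, as $X$ is separated. It is \'etale over $X$, so it is reduced and its part $\coprod_{c\times d}T$ over $T$ is dense. Hence it equals $\Spec(C^{c,d})$. The charts cover $X$, and therefore $X\cong X_{\Acal(X)}$. Together with Proposition \ref{gluing}, this gives the bijection.

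Being normal and being locally of finite type can be checked on the charts. A normal branched cone has a connected normalization, so it has one branch, and (c) follows. The space $X$ is quasi-compact if and only if its normalization is covered by finitely many $V_\sigma$. As in the preceding proof, this means that $\Sigma$ consists of the faces of finitely many cones. This gives (b).
\end{proof}

\section{Toric schemes and toric varieties}\label{schemes}

We keep the notation of \S\ref{charts}. We first determine when $X$ is a scheme. For this, we extract a support function from an affine open subset which need not be invariant. Then we specialize Theorem \ref{thm main} to varieties over a valuation ring of rank one.

\begin{lemma}\label{convex}
Let $c\subset\Sigma$ be finite. If the points $y_\sigma$, $\sigma\in c$, lie in a common affine open subset $U$ of $Y$, then $c$ is convex. If $c$ is convex, then $Y_c:=\bigcup_{\sigma\in c}V_\sigma$ has an ample invertible sheaf.
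\end{lemma}

\begin{proof}
We use the following form of Gauss's lemma. If $g,g'\in K[M]$ and $gg'\in K[M]^\rho$, then every product $g_mg'_{m'}$ of homogeneous components lies in $K[M]^\rho$. To see this, apply the usual Gauss lemma to $(\sum g_mt^m)(\sum g'_mt^m)$ and to each valuation ring of $K(M)$ containing the normal domain $K[M]^\rho$.

We choose $f_\sigma\in\Ocal(U)$ with $y_\sigma\in U_{f_\sigma}\subset V_\sigma$. As $K[M]$ is factorial, the $f_\sigma$ have a least common denominator $g\in K[M]$. We put $g_\sigma:=gf_\sigma$. Let $\rho\in c$. All $f_\sigma$ are regular at $y_\rho$, so there is $h\in K[M]^\rho\setminus y_\rho$ with $hf_\sigma\in K[M]^\rho$ for all $\sigma$. Then $h=gg'$ and $hf_\sigma=g_\sigma g'$ for some $g'\in K[M]$. By Gauss's lemma, $g'$ has a homogeneous component $\nu_\rho$ with
\[
g\nu_\rho\in K[M]^\rho\setminus y_\rho,\qquad g_\sigma\nu_\rho\in K[M]^\rho\quad(\sigma\in c).
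\]
Since $f_\rho(y_\rho)\neq0$, we have $g_\rho\nu_\rho\notin y_\rho$. So $g_\rho$ has a homogeneous component $\mu_\rho$ such that $\mu_\rho\nu_\rho$ is a unit of $K[M]^\rho$.

For $\sigma,\rho\in c$, we now have $\mu_\sigma/\mu_\rho=(\mu_\sigma\nu_\rho)/(\mu_\rho\nu_\rho)\in K[M]^\rho$. By symmetry, this monomial is a unit on $V_\sigma\cap V_\rho$. Conversely, suppose that it does not vanish at $y\in V_\rho^*\subset U$. Then $g_\sigma\nu_\rho$ does not lie in the homogeneous ideal $y$. So $f_\sigma(y)\neq0$ and $y\in V_\sigma$. Hence the non-vanishing locus of $\mu_\sigma/\mu_\rho$ in $V_\rho$ is $V_{\sigma\cap\rho}$. The values $u_\sigma$ of the $\mu_\sigma$ show that $c$ is convex.

If $c$ is convex, we choose monomials $\mu_\sigma$ with the values $u_\sigma$ from the definition. The sheaves $\mu_\rho\Ocal_{V_\rho}$ glue to an invertible sheaf on $Y_c$. Each $\mu_\sigma$ is a global section whose non-vanishing locus is the affine scheme $V_\sigma$. So this sheaf is ample.
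\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(a)]
If $X$ is a scheme and $c$ is a class, then the preimage in $Y$ of an affine open neighbourhood of $x_c$ is affine and contains all $y_\sigma$, $\sigma\in c$. So $c$ is convex by Lemma \ref{convex}.

Conversely, let $c$ be a convex class and let $X_c\subset X$ be the image of $\Spec(A^c)$. It suffices to show that this quasi-compact open subspace is a scheme. Its preimage is $Y_c$, which has an ample invertible sheaf. We reduce to \ref{tools}(d) by approximation \cite[Theorems A, C, D]{Ryd}. The integral morphism $Y_c\to X_c$ is a limit of finite surjective morphisms of finite presentation. By \ref{tools}(b), the source $Y_1$ of one of them is a scheme with an ample invertible sheaf. Next, we write $X_c=\varprojlim X_\beta$ with affine transition maps and with $X_\beta$ separated and of finite type over $\Z$. For large $\beta$, the morphism $Y_1\to X_c$ is the base change of a finite surjective morphism $Y_\beta\to X_\beta$, and $Y_\beta$ is a scheme with an ample invertible sheaf by \ref{tools}(b). So every finite subset of $Y_\beta$ has an affine open neighbourhood. By \ref{tools}(d), $X_\beta$ is a scheme. Since $X_c$ is affine over $X_\beta$, it is a scheme as well.
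\end{proof}

\begin{art}\label{dictionary}
We call a cone $\sigma$ \emph{polyhedral} if $S_\sigma$ is the saturation of a monoid generated by $\{0\}\times\Gamma_+$ and finitely many elements $(m_i,\gamma_i)$. The branches of a finitely generated branched cone are polyhedral. If $\Gamma=0$, then duality identifies polyhedral cones with the strictly convex rational polyhedral cones in $N_\R$.

Let $0\neq\Gamma\subset\R$. To a polyhedral cone $\sigma$, we associate
\[
|\sigma|:=\{(\omega,s)\in N_\R\times\R_+\mid\langle m_i,\omega\rangle+s\gamma_i\geq0\text{ for all }i\}.
\]
The sets of this form which contain no line are the \emph{$\Gamma$-admissible cones} of \cite{GS}. As in the proof of \cite[Proposition 4.4]{GS}, $S_\sigma$ consists of all $(m,\gamma)\in\Lambda$ which are non-negative on $|\sigma|$. Indeed, for such an element, biduality gives a point of the rational polyhedron $\{\lambda\geq0\mid\sum\lambda_im_i=m\}$ with $\sum\lambda_i\gamma_i\leq\gamma$. There is a rational such point, since a linear form on this polyhedron is either minimal at a vertex or unbounded below along a rational ray. So a positive multiple of $(m,\gamma)$ lies in $S_\sigma$.

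It follows that $\sigma\mapsto|\sigma|$ identifies polyhedral cones with $\Gamma$-admissible cones. It respects intersections. It also respects faces, because each face of $|\sigma|$ is cut out by a sum of some of the $(m_i,\gamma_i)$ and an element of $\{0\}\times\Gamma_+$.
\end{art}

\begin{corollary}\label{rank one}
Let $0\neq\Gamma\subset\R$. The toric varieties over $\kcirc$, normal or not, are classified by the following data: a finite $\Gamma$-admissible fan $\Sigma$, a partition of $\Sigma$ into convex classes $c$, and a finitely generated branched cone $A^c$ on each class, with branch $\sigma$ at $\sigma\in c$, such that every face of an $A^c$ is some $A^d$. If $v$ is discrete, then finite generation is automatic.
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{thm main} and \ref{dictionary}. If $\kcirc$ is noetherian, then $\prod_{\sigma\in c}K[M]^\sigma$ is finitely generated by Gordan's lemma, and it is integral over $A^c$. So $A^c$ is finitely generated by the Artin--Tate lemma.
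\end{proof}

For non-discrete $v$, the algebra $K[M]^\sigma$ is finitely generated if and only if the vertices of $|\sigma|\cap(N_\R\times\{1\})$ lie in $(N\otimes\Gamma)\times\{1\}$ \cite[Proposition 3.3]{GS}. So the normal case of the corollary is \cite[Theorem 3]{GS}.

\section{Gluing orbits over a field}\label{field}

In this section, $v$ is trivial and $\Sigma$ is a finite rational polyhedral fan in $N_\R$. We prove Theorem \ref{thm field} by writing down a branched fan explicitly, and we conclude with two examples. For $m\in\sigma^\vee$, we put $\sigma_m:=\sigma\cap m^\perp$. We will use repeatedly that a cone $\sigma\in\Sigma$ with a given face $\tau$ is determined by $\sigma/\tau$.

\begin{proof}[Proof of Theorem \ref{thm field}]
Assume that $\sim$ comes from a toric space $X$. Let $\tau\sim\tau'$ and let $\tau$ be a face of $\sigma$. A point of $Y\times_XY$ over $(y_\tau,y_{\tau'})$ specializes to a point over $(y_\sigma,y_{\sigma'})$ for some $\sigma'\sim\sigma$, and $\tau'$ is a face of $\sigma'$. Comparing degrees in \eqref{same monoid} and using Lemma \ref{orbit closure}, we get $\sigma^\vee\cap\tau^\perp=(\sigma')^\vee\cap(\tau')^\perp$. Dualizing gives $(*)$.

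Conversely, assume $(*)$ and let $c$ be an equivalence class. For $m\in M\cap\sigma^\vee$, the \emph{$m$-type} of $\sigma$ is the pair consisting of the class of $\sigma_m$ and the cone $\sigma/\sigma_m$. Let $A^c_m\subset K^c$ be the space of functions which vanish at all $\sigma$ with $m\notin\sigma^\vee$ and which otherwise depend only on the $m$-type. We will show that the $A^c:=\bigoplus_mA^c_m\chi^m$ form a branched fan.

First, we check that $A^c_mA^c_{m'}\subset A^c_{m+m'}$. The vanishing condition is clear. Let $\sigma,\sigma'\in c$ have the same $(m+m')$-type, and put $\tau=\sigma_{m+m'}$ and $\tau'=\sigma'_{m+m'}$. Suppose that $m,m'\in\sigma^\vee$. Then both vanish on $\tau$, so they are non-negative on $\sigma/\tau=\sigma'/\tau'$, and $\sigma_m/\tau=\sigma'_m/\tau'$. By $(*)$, we get $\sigma_m\sim\sigma'_m$. Adding the common span of these faces to $\sigma/\tau$ gives $\sigma/\sigma_m=\sigma'/\sigma'_m$. So $\sigma$ and $\sigma'$ have the same $m$-type, and likewise the same $m'$-type. The same holds if $m,m'\in(\sigma')^\vee$. In the remaining case, every product vanishes at both cones. Hence $A^c$ is an algebra.

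We have $A^c_0=K$. If $m$ lies in the interior of $\sigma^\vee$, then no other cone has the $m$-type of $\sigma$, so $e_\sigma\in A^c_m$. Thus $A^c$ is a branched cone, and its branch at $\sigma$ is $\sigma$.

It remains to check (F1). By Lemma \ref{branched basics}(c), it suffices to treat the face of $A^c$ determined by a cone $\sigma\in c$ and a face $\tau=\sigma_m$. Let $J\subset c$ be the set of cones with the same $m$-type as $\sigma$, let $f:=\sum_{\rho\in J}e_\rho\chi^m$, and let $d$ be the class of $\tau$. By $(*)$, the map $\rho\mapsto\rho_m$ is a bijection $J\to d$. We claim that it identifies $A^c[1/f]$ with $A^d$.

The part of $A^c[1/f]$ of degree $u$ is the increasing union over $k$ of the restrictions of the spaces $A^c_{u+km}$ to $J$. For large $k$ and $\rho\in J$, we have $u+km\in\rho^\vee$ if and only if $u\in(\rho_m)^\vee$, and then $\rho_{u+km}=(\rho_m)_u$. Let $\rho_1,\rho_2\in J$ be two such cones, and put $\tau_i=(\rho_i)_m$ and $\eta_i=(\tau_i)_u$. To compare types, we must show for $\eta_1\sim\eta_2$ that
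\[
\rho_1/\eta_1=\rho_2/\eta_2\iff\tau_1/\eta_1=\tau_2/\eta_2.
\]
The implication from left to right follows by intersecting with $m^\perp$. For the converse, $(*)$ gives $\rho\in\Sigma$ with face $\eta_2$ and $\rho/\eta_2=\rho_1/\eta_1$. Then $\rho_m/\eta_2=\tau_1/\eta_1=\tau_2/\eta_2$, so $\rho_m=\tau_2$. It follows that $\rho/\tau_2=\rho_1/\tau_1=\rho_2/\tau_2$, so $\rho=\rho_2$. This proves the claim.

The algebras $A^c$ are finitely generated, as in the proof of Corollary \ref{rank one}. Theorem \ref{thm main} now gives the required toric space.
\end{proof}

\begin{example}
Let $\Sigma$ be a complete fan which is not projective. Such fans exist in dimension three \cite[\S3.4]{Ful}. Let the maximal cones form one class, and let all other classes have one element. Then $(*)$ holds, but the large class is not convex by Lemma \ref{convex}. We obtain a complete toric space over $K$ which is not a scheme.
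\end{example}

\begin{example}\label{moduli}
Let $M=\Z^2$, $m=(1,1)$ and $r\geq1$. We choose a complete fan $\Sigma$ and a set $c\subset\Sigma$ of $r$ two-dimensional cones in the positive quadrant. Let $B=\prod_{\sigma\in c}K[M]^\sigma$, and let $\mf n$ be the ideal spanned by the homogeneous elements of non-zero degree. For a fixed large $k$, the ideal $\mf a:=\chi^m\mf n+\mf n^k$ vanishes in the degrees $0$ and $m$. For every linear subspace $E\subset K^c$,
\[
A_E:=K\oplus E\chi^m\oplus\mf a
\]
is a branched cone. If $f\in A_E$ is homogeneous of non-zero degree, then $f^k\in\mf a$ and so $A_E[1/f]=B[1/f]$. Hence $A_E$ and the algebras $K[M]^\tau$ with $\tau\in\Sigma\setminus c$ form a branched fan. Its classes are convex, since complete two-dimensional fans are projective.

By Theorem \ref{thm main}, we get complete toric surfaces $X_E$ which are pairwise non-isomorphic as toric varieties. They have the same normalization and the same classes, and they are parametrized by all linear subspaces of $K^r$.
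\end{example}

\end{document}
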